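\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Equations for Kummer varieties]{Equations of unbounded degree for Kummer varieties with vanishing theta constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the ideal of a Kummer variety of dimension $g$, embedded by second order theta functions, can require generators of degree $(1-o(1))\log_2 g$, and that the variety can fail to be $k$-normal for all $2\le k\le\log_2 g$. For hyperelliptic Jacobians we prove generation in degree at most four, and $k$-normality for all $k\ge3$.
\end{abstract}
\maketitle

\section{Introduction}

One of the oldest problems about theta functions is to describe the polynomial relations among those of the second order. If $(A,\Theta)$ is an indecomposable, principally polarized, complex abelian variety of dimension $g$, these functions embed the Kummer variety $K=A/\pm1$ in $\PP^{2^g-1}$ \cite[\S4.8]{BL}, and the relations form the homogeneous ideal $I$ of $K$. A companion problem is to decide for which $k$ the variety is \emph{$k$-normal}, meaning that every even theta function of order $2k$ is a form of degree $k$ in those of order two. The expression of $\wp'^2$ as a cubic in $\wp$ is an instance with $k=3$.

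For general $A$ the subject goes back to Wirtinger \cite{Wir}. Sasaki, taking up a problem of Mumford on the degrees of the equations, and then Kempf and Khaled gave it its present form \cite{Sas,Kem,Kh1,Kh2}. The variety $K$ is $2$-normal exactly when no even theta constant vanishes (see \cite[\S2.2]{vG2}). In that case it is $k$-normal for all $k$ \cite[Corollary 1.5]{Sas}, and $I$ is generated in degree at most four. The embeddings by higher multiples of $2\Theta$ need no such hypothesis, and Tirabassi and Caucci have bounded their higher syzygies as well \cite{T2,Cau}. None of these bounds depends on $g$.

There remains the embedding by $2\Theta$ itself when theta constants vanish. It has been asserted that $I$ is generated in degree at most four here too \cite[Particular Case 2.B]{T1}. The case studied in detail is that of hyperelliptic Jacobians. Laga and Thorne \cite{LT} show that $K$ is then cut out, as a scheme, by quadrics and quartics, and Partouche \cite{Par} shows that it is $4$-normal.

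Our purpose is to show that in this remaining case there is no bound independent of the dimension, either for normality or for the generators. We prove the following.

\medskip\noindent{\bf (A)} \emph{For every $g\ge8$ there is an indecomposable principally polarized abelian variety of dimension $g$ whose Kummer variety is not $k$-normal for any $k$ with $2\le k\le\log_2g$.}

\medskip\noindent{\bf (B)} \emph{For every $k\ge3$ and every $g\ge k^22^{k+4}$ there is an indecomposable principally polarized abelian variety of dimension $g$ for which $I$ has a minimal generator of degree $k$.}

\medskip
For large $g$, therefore, generators of degree at least $\log_2g-2\log_2\log_2g-5$ occur. In particular the assertion just quoted is false. The bounds of \cite{T1,T2} for the resolution of the full ring of sections are not affected; our examples show that they do not pass to the ideal when that ring is not generated in degree one. Nor do we contradict the weaker statements, found in \cite[Proposition 3.1]{Mul} and in the introduction to \cite{Par}, that quartics define $K$ as a set or as a scheme.

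The mere vanishing of many theta constants does not force this behaviour, as we see by completing the hyperelliptic case.

\medskip\noindent{\bf (C)} \emph{The Kummer variety of a hyperelliptic Jacobian of any genus $g\ge2$ is $k$-normal for all $k\ge3$, and its ideal is generated in degree at most four.}

\medskip
The plan is first to write down abelian varieties with a large commutative group of symmetries, under which each second order theta function of the standard basis is covariant. The relations can then be examined one weight at a time, and questions about them become questions about vectors over $\F_2$. We treat cubic forms first, then forms of any degree, then generators. The hyperelliptic case comes last and is independent of the others.

Several ingredients are borrowed. Our varieties are products of elliptic curves glued along a binary code, as in Construction A for lattices \cite{CS}; see \cite{MR} for the general dictionary between such isogenies and stabilizer codes. The combinatorial obstruction is the critical problem of Crapo and Rota \cite{CR}. Detecting a generator by a disconnected set of monomials is a familiar device for toric ideals \cite{DS}. The proof of (C) starts from the resolution used by Partouche, and applies Bott's theorem through hook lengths in the manner of Snow \cite{Snow}.

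\section{Symmetry operations}

Write $e(x)=\exp(2\pi\sqrt{-1}\,x)$. Let $\Gamma$ be the adjacency matrix of a graph on the vertices $1,\dots,g$, without loops or multiple edges. Choose $\tau_1,\dots,\tau_g$ in the upper half plane so that the elliptic curves $\C/(\Z+\tau_i\Z)$ are pairwise non-isogenous, and put
\begin{equation}\label{tau}
\tau=D+\tfrac12\Gamma,\qquad D=\operatorname{diag}(\tau_1,\dots,\tau_g).
\end{equation}
This matrix is symmetric with positive definite imaginary part. It defines a principally polarized abelian variety $A=\C^g/\Lambda$, where $\Lambda=\Z^g+\tau\Z^g$.

\emph{If the graph is connected then $A$ is indecomposable.} Indeed $2\Lambda\subset\Z^g+D\Z^g$, so $A$ is isogenous to the product of the elliptic curves, and all its endomorphisms act on $\C^g$ by diagonal matrices. A splitting of $A$ would give an idempotent endomorphism other than $0$ and $1$. The projection onto the coordinates in some proper, nonempty subset $S$ would then preserve $\Lambda$. Take an edge from $i\notin S$ to $j\in S$. The projection of the $i$th column of $\tau$ is a real vector with $j$th entry $\frac12$. This is impossible, because the real vectors of $\Lambda$ are those of $\Z^g$.

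For $m\in\Z^g$ the number $\frac12m^t\Gamma m$ is an integer. The theta functions of order $2k$, that is the sections of $2k\Theta$, are therefore the entire functions satisfying
\begin{equation}\label{aut}
\begin{aligned}
f(z+m)&=f(z),\\
f(z+Dm+\tfrac12\Gamma m)&=e(-k\,m^tDm-2k\,m^tz)\,f(z)
\end{aligned}
\end{equation}
for all $m\in\Z^g$. Let $R_k$ denote the space of even ones.

Consider the substitutions
\begin{equation}
{\bf t}_i:\ z_i\mapsto z_i+\tfrac12,\qquad {\bf s}_i:\ z_i\mapsto-z_i,
\end{equation}
each fixing the other coordinates. The ${\bf t}_i$ clearly preserve (\ref{aut}). So do the ${\bf s}_i$, since a diagonal matrix $\epsilon$ of signs commutes with $D$ and satisfies $\epsilon\Gamma m\equiv\Gamma\epsilon m \pmod 2$. On solutions of (\ref{aut}) these substitutions act as commuting involutions.

We say that $f$ has \emph{weight} $(\chi,b)\in\F_2^g\times\F_2^g$ if
\begin{equation}
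{\bf t}_if=(-1)^{\chi_i}f,\qquad {\bf s}_if=(-1)^{b_i}f\qquad(i=1,\dots,g).
\end{equation}
Such a function is even when $\sum b_i=0$. Weights add under multiplication, and $R_k$ is the direct sum of its weight spaces.

\section{Second order theta functions in monomial form}

For $\alpha,\beta\in\{0,1\}$ put
\begin{equation}
\vartheta^{(i)}_{\alpha\beta}(z_i)=\sum_{m\in\Z}(-1)^{\beta m}\,
e\bigl(\tfrac14\tau_i(\alpha+2m)^2+(\alpha+2m)z_i\bigr).
\end{equation}
Up to constants these are the four Jacobi functions of modulus $2\tau_i$ and argument $2z_i$. We drop the superscript when the variable makes it clear. Directly from the series,
\begin{equation}\label{jac}
\begin{aligned}
\vartheta_{\alpha\beta}(z_i+\tfrac12)&=(-1)^\alpha\,\vartheta_{\alpha\beta}(z_i),\\
\vartheta_{\alpha\beta}(z_i+\tau_i)&=(-1)^\beta e(-\tau_i-2z_i)\,\vartheta_{\alpha\beta}(z_i),\\
\vartheta_{\alpha\beta}(-z_i)&=(-1)^{\alpha\beta}\,\vartheta_{\alpha\beta}(z_i).
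\end{aligned}
\end{equation}
The four squares $\vartheta_{\alpha\beta}^2$ lie in one two dimensional space of theta functions. They have different zeros, so \emph{any two of them form a basis of that space}.

The standard basis of $R_1$ is
\begin{equation}
x_\sigma=\sum_{n\in\sigma+2\Z^g}e\bigl(\tfrac14n^t\tau n+n^tz\bigr),\qquad\sigma\in\{0,1\}^g.
\end{equation}
For $n=\sigma+2m$ we have $\frac18n^t\Gamma n\equiv\frac18\sigma^t\Gamma\sigma+\frac12m^t\Gamma\sigma$ modulo $\Z$. The series therefore factorizes:
\begin{equation}\label{factor}
x_\sigma=e(\tfrac18\sigma^t\Gamma\sigma)\prod_{i=1}^g\vartheta_{\sigma_i,(\Gamma\sigma)_i}(z_i),
\end{equation}
with subscripts read modulo $2$. By (\ref{jac}), $x_\sigma$ has the weight given by $\chi=\sigma$ and $b_i=\sigma_i(\Gamma\sigma)_i$.

We shall only need bipartite graphs, and for these there is a more convenient description. Let $y_1,\dots,y_g$ be nonzero vectors spanning a vector space $F$ over $\F_2$, repetitions being allowed. We call them the \emph{columns}. We call the list \emph{connected} if there is no decomposition $F=F_1\oplus F_2$ into nonzero subspaces with every column in $F_1\cup F_2$.

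Choose a basis $\{y_l\}_{l\in B}$ among the columns, and join $i\notin B$ to $l\in B$ whenever $y_l$ occurs in the expansion of $y_i$. If this graph fell into two parts, the basis vectors in the two parts would span summands $F_1$ and $F_2$ as above. So a connected list gives a connected graph, and hence an indecomposable $A$.

Given $\sigma$, let $\lambda\in F^*$ be the linear form with $\lambda(y_l)=\sigma_l$ for $l\in B$. Let $d\in\F_2^g$ be the unique \emph{dependence}, $\sum d_iy_i=0$, with $d_i=\sigma_i$ for $i\notin B$. The map $\sigma\mapsto(\lambda,d)$ is a linear bijection onto the pairs consisting of a linear form and a dependence. By the definition of the graph,
\[
(\Gamma\sigma)_l=d_l\quad(l\in B),\qquad(\Gamma\sigma)_i=\lambda(y_i)\quad(i\notin B).
\]
Put $f^{(i)}_{\alpha\beta}=\vartheta^{(i)}_{\alpha\beta}$ for $i\in B$ and $f^{(i)}_{\alpha\beta}=\vartheta^{(i)}_{\beta\alpha}$ for $i\notin B$. On discarding the constants in (\ref{factor}), the basis of $R_1$ becomes
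\begin{equation}\label{basis}
x_{\lambda,d}=\prod_{i=1}^gf_{\lambda(y_i),\,d_i}(z_i).
\end{equation}
The weight of a monomial $x_{\lambda^1,d^1}\cdots x_{\lambda^k,d^k}$ is thus equivalent to the data
\begin{equation}\label{weight}
\sum_j\lambda^j,\qquad\sum_jd^j,\qquad b_i=\sum_j\lambda^j(y_i)\,d^j_i\quad(i=1,\dots,g),
\end{equation}
the first two of which make up $\chi$.

Call $W=\bigcap_j\ker\lambda^j\subset F$ the \emph{kernel} of the monomial. From (\ref{weight}) we read off the fact on which (A) and (B) both rest:
\begin{equation}\label{key}
\begin{gathered}
\text{if }\textstyle\sum_j\lambda^j=0,\text{ then }W\text{ has codimension at most }k-1\\
\text{and contains no column }y_i\text{ with }b_i=1.
\end{gathered}
\end{equation}

\section{Cubic forms in dimension eight}

Take $F=\F_2^3$. Let $y_1,\dots,y_7$ be its nonzero vectors and put $y_8=y_1$. The list is connected: the sum of nonzero vectors from $F_1$ and $F_2$ would be a column lying in neither.

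Consider the function
\begin{equation}
\Phi=\prod_{i=1}^8\vartheta_{01}(z_i)\,\vartheta_{10}(z_i)\,\vartheta_{11}(z_i).
\end{equation}
By (\ref{jac}) its $i$th factor is odd, has period $\frac12$, and is multiplied by $e(-3\tau_i-6z_i)$ when $z_i$ increases by $\tau_i$. So $\Phi$ satisfies (\ref{aut}) with $k=3$. It has the weight $\chi=0$, $b=(1,\dots,1)$, and it is even because there are eight factors.

By (\ref{key}), a cubic monomial of this weight would have a nonzero kernel containing no column. But every nonzero vector is a column. There is no such monomial, and so $\Phi$ is not a cubic form in the second order theta functions. This Kummer variety in $\PP^{255}$ is not $3$-normal.

\subsection{Remarks}
\subsubsection{}
The parameters $\tau_i$ play no part in the obstruction, so the examples move in a $g$-dimensional family.
\subsubsection{}
Suppose the columns are the mod $2$ boundaries of the edges of a $2$-connected graph with an even number of edges. The analogue of $\Phi$ is again in $R_3$. For a cubic monomial of its weight the forms $\lambda^1,\lambda^2$ do not vanish together on any edge, so they define a proper colouring of the vertices by $\F_2^2$. Thus $K$ can be $3$-normal only if the graph is four-colourable. The complete graph on five vertices gives a second example, with $g=10$.

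\section{Forms of higher degree}

Let $g\ge8$ and $n=\lfloor\log_2g\rfloor$. Take $F=\F_2^n$, let $y_1,\dots,y_{2^n-1}$ be its nonzero vectors, and let the remaining columns equal $y_1$. The list is connected, as before.

For $3\le k\le n$ put
\begin{equation}
\Phi_k=\prod_{i\le2^n}\bigl(\vartheta_{01}\vartheta_{10}\vartheta_{11}\vartheta_{00}^{k-3}\bigr)(z_i)\ \prod_{i>2^n}\vartheta_{00}^k(z_i).
\end{equation}
Each factor has period $\frac12$ and acquires the multiplier $e(-k\tau_i-2kz_i)$ under $z_i\mapsto z_i+\tau_i$. Exactly $2^n$ of the factors are odd. Hence $\Phi_k$ is a nonzero element of $R_k$, of the weight with $\chi=0$ and with $b_i=1$ precisely for $i\le2^n$.

A monomial of degree $k$ and of this weight would have a kernel of dimension at least $n-k+1\ge1$. By (\ref{key}) this kernel would contain none of the nonzero vectors of $F$, which is absurd. So $K$ is not $k$-normal for $3\le k\le n$. It is not $2$-normal either, since by Sasaki's theorem it would then be $k$-normal for every $k$. This proves (A).

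\section{Generators of degree $k$}

We now choose the columns so that a certain weight does occur in degree $k$, but in two ways which have no variable in common.

Fix $k\ge3$ and put $r=k-1$. Write $|v|$ for the number of nonzero entries of $v\in\F_2^k$, and let $E\subset\F_2^k$ be the $r$-dimensional space of vectors with $|v|$ even. Take $F=E\oplus E$, with projections $\pi_1,\pi_2:F\to E$ and kernels $W_a=\ker\pi_a$. The letters $p$ and $q$ will always denote vectors of $E$ with exactly two nonzero entries.

In Appendix 1 we show that there is a list of $r^22^{r+3}$ vectors of $F$, all outside $W_1\cup W_2$, which meets every $r$-dimensional subspace other than $W_1$ and $W_2$. The columns are of three kinds:
\begin{itemize}
\item \emph{blocking} columns: the vectors of this list, each taken twice;
\item \emph{balancing} columns: $2k$ copies of each vector $(p,q)$;
\item \emph{idle} columns: any number of further copies of one vector $(p,q)$.
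\end{itemize}
The first two kinds number
\[
(k-1)^2\bigl(2^{k+3}+\tfrac12k^3\bigr)\le k^22^{k+4},
\]
so the idle columns allow us to reach any $g\ge k^22^{k+4}$.

Sums of two vectors $p$ span $E$, so the balancing columns span $F$. Any two distinct vectors $(p,q)$ belong to a set
\[
\{(p,q),\ (p',q),\ (p,q'),\ (p',q')\},\qquad p\ne p',\quad q\ne q',
\]
which is minimally dependent. If every column lies in $F_1\cup F_2$, where $F=F_1\oplus F_2$, then such a set lies in a single summand. All the $(p,q)$ then lie in one summand, which must be $F$. The list is therefore connected, and $A$ is indecomposable.

Let $P$ be the polynomial ring in variables $X_{\lambda,d}$, and let $\varphi$ be the substitution $X_{\lambda,d}\mapsto x_{\lambda,d}$, so that $I=\ker\varphi$. Give $X_{\lambda,d}$ the weight of $x_{\lambda,d}$. Then $I$ is homogeneous for the weight as well as for the degree.

Let $\delta\in\F_2^g$ be $1$ on the blocking columns and $0$ elsewhere. It is a dependence, because these columns come in equal pairs. We work in the weight $\kappa$ specified, as in (\ref{weight}), by
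\begin{equation}\label{kappa}
\sum_j\lambda^j=0,\qquad\sum_jd^j=\delta,\qquad
b_i=\begin{cases}1&\text{on blocking and balancing columns,}\\0&\text{on idle columns.}\end{cases}
\end{equation}

Take a monomial of degree $k$ and weight $\kappa$. By (\ref{key}) its kernel $W$ has dimension at least $r$ and contains no blocking column. Every $r$-dimensional subspace of $W$ is thus $W_1$ or $W_2$. A space of dimension greater than $r$ has more than two such subspaces, so $W=W_1$ or $W=W_2$. We say accordingly that the monomial is of \emph{class} 1 or 2.

In class $a$ the forms $\lambda^1,\dots,\lambda^k$ span the annihilator of $W_a$, which has dimension $k-1$. As their sum is zero, none of them can be zero. The two annihilators meet only in $0$, since $W_1+W_2=F$. Hence
\begin{equation}\label{apart}
\text{monomials of different classes have no variable in common.}
\end{equation}

Next we show that each class represents the nonzero function
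\begin{equation}\label{Psi}
\Psi=\prod_{\rm blocking}f_{11}f_{10}f_{00}^{k-2}\ \prod_{\rm balancing}f_{11}f_{10}f_{01}f_{00}^{k-3}\ \prod_{\rm idle}f_{10}^2f_{00}^{k-2},
\end{equation}
the factor belonging to the $i$th column being a function of $z_i$.

Fix $a\in\{1,2\}$ and take $\lambda^j(y)$ to be the $j$th entry of $\pi_ay$. These forms have sum zero and common kernel $W_a$. Put $c_i=\pi_ay_i$, a nonzero vector of $E$. To choose $d^1,\dots,d^k$ is to choose the vectors $v_i=(d_i^1,\dots,d_i^k)\in\F_2^k$. The $d^j$ are dependences precisely when
\begin{equation}\label{dep}
\sum_iv_i\otimes y_i=0\quad\text{in }\F_2^k\otimes F.
\end{equation}
The weight is then $\kappa$ precisely when $|v_i|\equiv\delta_i$ and $c_i\cdot v_i=b_i$ for all $i$.

On the idle columns take $v_i=0$. On each blocking column let $v_i$ be \emph{any} vector with $|v_i|$ odd and with support inside that of $c_i$. These choices meet the conditions on the weight. We claim that the balancing columns can always be used to satisfy (\ref{dep}).

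A pair $i,i'$ of equal blocking columns contributes $(v_i+v_{i'})\otimes y_i$ to the sum. Here $v_i+v_{i'}\in E$ and $(v_i+v_{i'})\cdot c_i=0$. The total contribution $\Delta$ of the blocking columns thus lies in the kernel of the linear form
\begin{equation}\label{trace}
E\otimes F\to\F_2,\qquad v\otimes y\mapsto v\cdot\pi_ay.
\end{equation}
By Appendix 1, every element of this kernel can be written as
\begin{equation}\label{span}
\Delta=\sum_{p,q}v_{pq}\otimes(p,q),\qquad v_{pq}\in E,\quad v_{pq}\cdot\pi_a(p,q)=0.
\end{equation}

Fix $(p,q)$ and write $c=\pi_a(p,q)=u_\alpha+u_{\alpha'}$, where $u_1,\dots,u_k$ are the unit vectors. Call a vector \emph{admissible} if it has exactly two nonzero entries, one in the support of $c$ and one outside it. We have $v_{pq}=v'$ or $v_{pq}=c+v'$, where $v'\in E$ is supported away from $c$. Now $v'$ is the sum of the admissible vectors $u_\alpha+u_\beta$ with $\beta$ in its support. Also $c=(u_\alpha+u_\beta)+(u_{\alpha'}+u_\beta)$ for any $\beta\ne\alpha,\alpha'$. So $v_{pq}$ is a sum of an even number, at most $k$, of admissible vectors. By adding equal pairs we make the number exactly $2k$.

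Assign these as the $v_i$ on the $2k$ balancing copies of $(p,q)$. Each has $|v_i|=2$ and $c_i\cdot v_i=1$, and by (\ref{span}) the condition (\ref{dep}) now holds. This establishes the claim, and gives a monomial of degree $k$, weight $\kappa$ and class $a$.

By (\ref{basis}), the image of this monomial is a product over the columns. On the balancing and idle columns its factors are exactly those of (\ref{Psi}). On a blocking column with $|c_i|=w$ and $|v_i|=2s+1$ the factor is
\begin{equation}\label{blockfactor}
f_{11}^{2s+1}f_{10}^{w-1-2s}f_{00}^{k-w},\qquad 0\le s\le\tfrac w2-1.
\end{equation}
Since $f_{00}^2$ is a linear combination of $f_{11}^2$ and $f_{10}^2$, expanding $f_{00}^{w-2}$ expresses $f_{11}f_{10}f_{00}^{k-2}$ as a linear combination of the functions (\ref{blockfactor}). The values of $s$ on the various blocking columns may be chosen independently. Multiplying out, we obtain
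\begin{equation}
\Psi=\varphi(G_a),
\end{equation}
where $G_a$ is a linear combination of monomials of degree $k$, weight $\kappa$ and class $a$.

Thus $G_1-G_2\in I$. Suppose that it lay in the ideal generated by the elements of $I$ of lower degree. We could then write
\[
G_1-G_2=\sum_{\lambda,d}X_{\lambda,d}\,H_{\lambda,d},\qquad H_{\lambda,d}\in I,
\]
with every summand of degree $k$ and weight $\kappa$. The monomials in one summand share a variable, so by (\ref{apart}) they are all of one class. Collecting the summands of class 1 would give $G_1\in I$, contrary to $\varphi(G_1)=\Psi\ne0$.

Hence $G_1-G_2$ is a minimal generator of degree $k$. This proves (B).

\subsection{Remarks}
\subsubsection{}
All $(2^r-1)^2$ vectors outside $W_1\cup W_2$ may be used as the blocking list, since a subspace contained in $W_1\cup W_2$ lies in one of the two. This makes the construction explicit. For $k=5$ it gives $450$ blocking and $1000$ balancing columns, and so a Kummer variety of dimension $1450$ whose ideal needs a quintic generator.

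\section{Equations in the hyperelliptic case}

Now let $A$ be the Jacobian of a hyperelliptic curve of genus $g\ge2$. Let $O$ be the variety of isotropic $g$-planes in a nondegenerate quadratic space of dimension $2g+1$, in its spinor embedding in $\PP^{2^g-1}$. It is projectively normal, and its ideal is generated by quadrics. Its tautological bundle $\mathcal F$ satisfies $\det\mathcal F=\mathcal O(-2)$.

We use two known results. First, the Kummer embedding factors through $O$, and $K$ is the subscheme of $O$ on which a certain symmetric form on $\mathcal F$ has rank at most one \cite[\S3]{LT}; see also \cite{vG1}. Secondly, the complex of J\'ozefiak, Pragacz and Weyman \cite{JPW}, \cite[Theorem 6.3.1]{Wey} gives a finite resolution
\begin{equation}\label{res}
\cdots\to\mathcal G_2\to\mathcal G_1\to\mathcal J\to0
\end{equation}
of the ideal sheaf $\mathcal J$ of $K$ in $O$ \cite[\S2]{Par}. Here $\mathcal G_i$ is the direct sum of the Schur bundles $S_\mu\mathcal F$ for the self-conjugate partitions, in Frobenius notation,
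\[
\mu=(a_1,\dots,a_s\,|\,a_1,\dots,a_s),\qquad g>a_1>\dots>a_s\ge0,
\]
with $s\ge2$ even and $\sum a_j=i$. In particular $\mathcal G_1=S_{(2,2)}\mathcal F$.

Put $\xi_j=j-\frac12-\mu_j$ for $1\le j\le g$. These numbers increase with $j$. The negative ones are $\xi_j=-a_j-\frac12$ for $j\le s$. The positive ones are the $m+\frac12$ with $0\le m<g$ and $m\notin\{a_1,\dots,a_s\}$. For $j\le s$, the positive values of $-(\xi_j+\xi_l)$ with $l\ge j$ therefore form the set
\begin{equation}\label{hooks}
\begin{aligned}
\mathcal H_j={}&\{a_j+a_l+1:\ j\le l\le s\}\\
&\cup\{a_j-m:\ 0\le m<a_j,\ m\notin\{a_1,\dots,a_s\}\},
\end{aligned}
\end{equation}
which has $a_j+1$ elements. They are the hook lengths of $\mu$ in row $j$, on and to the right of the diagonal. Altogether there are $i+s$ of them.

The highest weight attached to $S_\mu\mathcal F(k)$, increased by the half sum of the positive roots of type $B_g$, is $(\xi_g+\frac k2,\dots,\xi_1+\frac k2)$. Its entries decrease strictly. Its pairings with the positive roots other than differences of coordinates are, up to positive factors, the numbers $\xi_j+\xi_l+k$ with $j\le l$. Bott's theorem \cite{Bott}, \cite[Chapter 4]{Wey} now gives two cases for $k\ge1$.

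If $k$ belongs to some $\mathcal H_j$, the bundle $S_\mu\mathcal F(k)$ has no cohomology. Otherwise its cohomology is an irreducible representation of the spin group, placed in the single degree
\begin{equation}\label{degree}
i+s-N,\qquad N=\sum_{j=1}^s\#\{h\in\mathcal H_j:\ h<k\}.
\end{equation}
In Appendix 2 we show that in this second case
\begin{equation}\label{count}
\begin{aligned}
N&\ge s+1&&\text{if }k\ge3,\\
N&\ge s+2&&\text{if }k\ge5\text{ and }\mu\ne(2,2).
\end{aligned}
\end{equation}

The first inequality gives $H^i(\mathcal G_i(k))=0$ for all $i\ge1$ and $k\ge3$. On breaking (\ref{res}) into short exact sequences we obtain $H^1(\mathcal J(k))=0$. As $O$ is projectively normal, $K$ is $k$-normal for every $k\ge3$.

The second inequality gives $H^{i-1}(\mathcal G_i(k))=0$ for all $i\ge2$ and $k\ge5$. So for $k\ge5$ the map
\[
H^0(\mathcal G_1(k))\to H^0(\mathcal J(k))
\]
is surjective. For $\mu=(2,2)$ the hook lengths in (\ref{hooks}) are $1,2,3$, and hence $H^0(\mathcal G_1(k))$ is nonzero and irreducible for all $k\ge4$. For $k\ge5$ the multiplication
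\[
H^0(\mathcal O_O(1))\otimes H^0(\mathcal G_1(k-1))\to H^0(\mathcal G_1(k))
\]
is equivariant and nonzero, and so it too is surjective.

It follows that $\bigoplus_kH^0(\mathcal J(k))$ is generated in degree at most four. This module is the quotient of $I$ by the ideal of $O$, which is generated by quadrics. This proves (C).

\section{Conclusions}

The classical degree bounds for Kummer varieties depend in an essential way on the nonvanishing of the theta constants. Without that hypothesis, neither the degree from which normality holds nor the degrees of the generators can be bounded independently of the dimension. For hyperelliptic Jacobians, on the other hand, normality can fail only in degree two, and the classical bound for the generators is retained.

We have proved lower bounds of logarithmic size, and no upper bound valid for all abelian varieties. It would be interesting to know whether $\log g$ is the true order of growth. Our examples are also isogenous to products of elliptic curves, so the corresponding questions for simple abelian varieties, and for non-hyperelliptic Jacobians with vanishing theta constants, are not decided here.

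\section{Appendix 1}

Here we prove the two facts about $F=E\oplus E$ used in Section 6.

The first is the existence of the blocking list. Let $W\ne W_1,W_2$ be a subspace of dimension $r$. The dimensions of $W\cap W_1$ and $W\cap W_2$ are each at most $r-1$, and their sum is at most $r$. Since $r\ge2$, the number of vectors of $W$ outside $W_1\cup W_2$ is at least
\[
2^r-2^{r-1}-2+1\ge2^{r-2}.
\]
A uniformly chosen vector outside $W_1\cup W_2$ therefore lies in $W$ with probability at least $2^{-r-2}$. If we make $r^22^{r+3}$ independent choices, the probability that all of them miss $W$ is at most $\exp(-2r^2)$. There are at most $2^{2r^2}$ subspaces of dimension $r$, and $2^{2r^2}\exp(-2r^2)<1$. So some list meets every such $W$.

The second is the expansion (\ref{span}). By symmetry take $a=1$. We must show that a linear form on $E\otimes F$ which vanishes on all $v\otimes(p,q)$ with $v\cdot p=0$ is a multiple of (\ref{trace}). Write the form as
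\[
v\otimes(y',y'')\mapsto\beta_1(v,y')+\beta_2(v,y''),
\]
with $\beta_1,\beta_2$ bilinear on $E$.

Taking $v=p$ and comparing two values of $q$ gives $\beta_2(p,q+q')=0$. The vectors $p$ span $E$, and so do the $q+q'$. Hence $\beta_2=0$.

Then $\beta_1(v,p)=0$ whenever $v\cdot p=0$, so that $\beta_1(v,p)=\epsilon_p\,(v\cdot p)$ for some $\epsilon_p\in\F_2$. Suppose that the supports of $p$ and $p'$ share exactly one index, and put $p''=p+p'$. The forms $v\cdot p$ and $v\cdot p'$ are linearly independent on $E$, so additivity of $\beta_1$ gives $\epsilon_p=\epsilon_{p''}=\epsilon_{p'}$. Any two vectors $p$ are linked by such steps. Thus $\epsilon_p$ is constant, as required.

\section{Appendix 2}

Here we prove (\ref{count}). We assume that $k\ge3$ belongs to none of the sets $\mathcal H_j$, or equivalently that $\xi_j+\xi_l\ne-k$ for all $j,l$.

First, each $\mathcal H_j$ has an element less than $k$. The set $\Xi=\{\xi_1,\dots,\xi_g\}$ contains exactly one of $\pm h$ for each $h=\frac12,\dots,g-\frac12$. For $j\le s$ let $\zeta$ be the least element of $\Z+\frac12$ which exceeds $\xi_j$ and is not in $\Xi$. Then $\zeta\le-\xi_j$, so $-\zeta\in\Xi$ and $-\zeta\ge\xi_j$. Hence $\zeta-\xi_j\in\mathcal H_j$. If $\zeta-\xi_j\ge k$, then $\zeta-k\in\Xi$ by the choice of $\zeta$. The members $\zeta-k$ and $-\zeta$ of $\Xi$ would then have sum $-k$, which is excluded.

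Next put $a=a_s$ and $a'=a_{s-1}$. By (\ref{hooks}),
\[
\mathcal H_s=\{1,\dots,a\}\cup\{2a+1\},
\]
\[
\mathcal H_{s-1}=\bigl(\{1,\dots,a'\}\setminus\{a'-a\}\bigr)\cup\{a+a'+1,\ 2a'+1\}.
\]
The possibilities are as follows.
\[
\begin{array}{l|l|l}
&\mathcal H_s&\mathcal H_{s-1}\\ \hline
a=0,\ a'=1&\{1\}&\{2,3\}\\
a=0,\ a'=2&\{1\}&\{1,3,5\}\\
a=1,\ a'=2&\{1,3\}&\{2,4,5\}\\
a=0,\ a'\ge3&\{1\}&\text{contains }1,2\text{ and one of }3,4\\
a\ge1,\ a'\ge3&\text{has two elements}\le3&\text{has two elements}\le3
\end{array}
\]
Since $k$ itself does not occur, every element not exceeding $k$ is counted in $N$. In each row of the table the two sets contribute at least three elements $\le3$ between them. Each of the other $s-2$ sets contributes at least one element to $N$. So $N\ge s+1$.

Now let $k\ge5$. In each row but the first, the two sets contribute at least four elements $\le5$, which gives $N\ge s+2$. In the first row, $s=2$ means $\mu=(2,2)$. If instead $s>2$, put $a''=a_{s-2}\ge2$. Then
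\[
\mathcal H_{s-2}=\{1,\dots,a''-2\}\cup\{a''+1,\ a''+2,\ 2a''+1\}.
\]
This contains $3,4$ if $a''=2$, contains $1,4$ if $a''=3$, and contains $1,2$ if $a''\ge4$. Once more $N\ge s+2$.

\end{document}
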